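# A GKSL theorem for completely-positive non-signalling dynamics with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the time-homogeneous, completely-positive, non-signalling evolutions in which a quantum state depends on its own past. We assume only continuity, in Lindblad's uniform sense when the dimension is infinite. These evolutions coincide with the continuum limits of discrete ones, and with the solutions of a master equation of Lévy–Khintchine type. The equation recently obtained by Kryhin and Sudhir from a scaling ansatz is a proper special case: the general one admits non-integrable kernels, sharp delays and divergent Hamiltonian counterterms, and it need not contain a time derivative. We prove the converse for unbounded generators and extend the results to time-dependent coefficients. We also show that the existing rule for multi-time measurements permits signalling, and construct quantum trajectories that do not. As an application, we obtain exact state equations for a stationary non-Gaussian noise whose spectrum is $1/f$ at all frequencies.

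---

*Introduction.* Few open quantum systems forget their past instantly. Slow fluctuators in solid-state qubits [1] and internal friction in mechanical oscillators [2] are two familiar sources of memory. For systems that do forget, the Gorini–Kossakowski–Sudarshan–Lindblad (GKSL) theorem [3] derives the equation of motion from complete positivity, a composition law and continuity.

With memory, most results are constructions (see Ref. [4] for reviews). Renewal and semi-Markov processes [5,6] and fractional master equations [5,7] give conditions for complete positivity that are sufficient, or necessary only within special families. The work closest to ours is that of Kryhin and Sudhir [8]. They classified the discrete-time completely-positive non-signalling (CPNS) maps from past states to the next state, and derived a GKSL equation with a memory integral. However, their continuum limit postulates how the Kraus operators scale with the time step, and their converse needs bounded generators and an integrable kernel. They left open unbounded generators, $1/f$ noise and quantum trajectories.

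We remove the scaling postulate, find the dynamics that it misses, and then take up those three questions. Several ingredients have precedents. Semigroups on histories are standard for delay equations [9], and our master equation acts as a boundary condition of Feller–Wentzell type [10]. Its Laplace transform has scalar counterparts in regenerative phenomena [11] and coupled continuous-time random walks [12]. Its symbol has the Lévy–Khintchine form known for convolution semigroups of instruments [13]. The new step is to deduce this structure from the state trajectories alone, without assuming that any generator exists or converges.

*Dynamics on state histories.* The Hilbert space is separable and has dimension at least two. A channel is a completely positive (CP) trace-preserving map, and $\|\cdot\|$ is the trace norm or a norm induced by it. A *history* is a continuous trace-class-valued function $f$ on the compact interval $[0,\infty]$. Histories form a Banach space $X$ under the supremum norm. In a *state history*, each $f(s)$ is a density matrix, the state a time $s$ ago.

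Reference [8] shows that a CPNS map of finitely many past states is a convex combination of channels, each acting on one of those states. Accordingly, we call a bounded linear map from histories to operators CPNS if it is CP and takes state histories to states. These are exactly the maps

$$Kf=\int p(ds)\,\Phi_s f(s),\tag{1}$$

where $p$ is a probability measure and the $\Phi_s$ are channels (see End Matter).

A *dynamics* assigns to each state history $f$ a continuous trajectory of states $\rho^f(t)$, $t\in\mathbb R$, with $\rho^f(-s)=f(s)$ for $s\ge0$. It is *regular* if $\rho^f(t)\to f(0)$ as $t\downarrow0$ uniformly over constant histories. This is Lindblad's hypothesis of norm continuity.

*Axioms in continuous time.* There are two natural ways to say that a dynamics is CPNS and time-homogeneous.

**(A) Composition law.** There are CPNS maps $\mathcal K_\tau$ such that $\rho^f(t+\tau)=\mathcal K_\tau[\rho^f(t-\cdot)]$ for all $f$, $t\ge0$ and $\tau>0$.

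**(B) Continuum limit.** There are steps $\Delta_j\to0$ and CPNS recursions

$$\rho_n=\sum_{1\le k\le\infty}p^{(j)}_k\,\Phi^{(j)}_k\rho_{n-k}\quad(n\ge1),\qquad \rho_{-k}=f(k\Delta_j)\quad(k\ge0),$$

such that $\rho_{\lceil t/\Delta_j\rceil}\to\rho^f(t)$ for all $f$ and $t>0$. The convergence is uniform over constant histories.

In (B), the weights and channels may depend on the step in any way. In finite dimension, regularity and the uniformity in (B) follow from linearity. When $\mathcal K_\tau$ reads only the present state, (A) is the semigroup hypothesis of the GKSL theorem.

*Structure of CPNS dynamics.* Consider the master equation

$$b\,\dot\rho(t)=\mathcal G\rho(t)+\int_{(0,\infty]}N(ds)\,[\rho(t-s)-\rho(t)],\qquad N(ds)=\nu(ds)\,\Phi_s,\tag{2}$$

where $\nu$ is a positive measure and $\Phi_s$ is a measurable family of channels. We call the triple $(b,\mathcal G,N)$ *admissible* if

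1. $b\ge0$ and $\int\min(1,s)\,\nu(ds)<\infty$;
2. $b>0$ or $\nu$ has infinite mass;
3. for every $\epsilon>0$, the operator $\mathcal L_\epsilon=\mathcal G-\int_{s>\epsilon}\nu(ds)(\Phi_s-1)$ generates a strongly continuous semigroup of channels.

Our main result, Theorem 2 of the End Matter, is the following.

> *The regular dynamics obeying (A), the regular dynamics obeying (B), and the solutions of Eq. (2) for admissible triples with bounded $\mathcal G$ are the same class. The dynamics determines Eq. (2), as an equation for states, up to an overall positive factor.*

If $\nu$ has finite mass, we can set $b=1$, and Eq. (2) becomes

$$\dot\rho(t)=\mathcal L\rho(t)+\int\nu(ds)\,[\Phi_s\rho(t-s)-\rho(t)],\tag{3}$$

with $\mathcal L$ a GKSL generator. When $\nu$ also has a density, this is the time-homogeneous equation of Ref. [8].

In finite dimension $d$, condition 3 can be solved explicitly. Write $\Phi_s-1=-i[H_s,\cdot\,]+\mathcal D_s$ in canonical GKSL form. The Kossakowski matrix $C_s\ge0$ of the dissipator $\mathcal D_s$ has trace $d(1-F_s)$, where $F_s$ is the entanglement fidelity of $\Phi_s$. Condition 3 says that $\mathcal G$ is a GKSL generator whose Kossakowski matrix is at least $\int\nu(ds)\,C_s$. Thus $\mathcal G=\mathcal L+\int\nu(ds)\,\mathcal D_s$, with $\mathcal L$ an arbitrary GKSL generator, and

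$$b\,\dot\rho=\mathcal L\rho+\int\nu(ds)\,\big\{\Phi_s\rho(t-s)-\rho(t)+i[H_s,\rho(t)]\big\},\qquad \int\big[\min(1,s)+1-F_s\big]\,\nu(ds)<\infty.\tag{4}$$

The past may therefore be recalled at an infinite rate, provided that the frequent recalls are recent and nearly faithful.

Four features lie outside the ansatz of Ref. [8]:

- The kernel may be singular. Its atoms are sharp delays.
- The kernel may be non-integrable at $s=0$.
- The derivative may be absent. For $b=0$, $\Phi_s=1$ and $\nu\propto s^{-1-a}ds$ with $0<a<1$, one recovers the fractional Lindblad equation [5,7].
- The counterterm may diverge. Keep this $\nu$ and let $\Phi_s$ be conjugation by $e^{-is^a\sigma_z}$. Then $1-F_s=\sin^2(s^a)$ is $\nu$-integrable, but $H_s=\frac12\sin(2s^a)\sigma_z$ is not, so Eq. (4) cannot be split into the two terms of Eq. (3).

By the uniqueness statement, these examples cannot be rewritten with an integrable time-homogeneous kernel.

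*Unbounded and time-dependent generators.* The converse needs no boundedness. Every admissible triple defines a unique CPNS dynamics, which is a limit of discrete CPNS recursions (Theorem 1). This holds even when $\mathcal G$ is unbounded and $\nu$ is non-integrable at the same time.

For time-dependent coefficients, Theorem 3 shows that Eq. (3) is CPNS whenever its Markovian part generates a propagator of channels and the total recall rate is locally integrable. This is the converse left open in Ref. [8]. In finite dimension, the same theorem treats non-integrable kernels, and shows that differentiable CPNS trajectories must obey Eq. (2) at each instant.

*Measurements at two times.* Reference [8] conditions on a measurement outcome by updating the present state and leaving the past states unchanged. This rule is not convex-linear in the initial state.

To see this, keep only the memory term of their two-level example, $\Phi\rho=\sigma\rho\sigma^\dagger+\sigma^\dagger\rho\sigma$, started at time $0$ with a continuous kernel $p>0$. The inversion $r=\mathrm{Tr}\,\sigma_z\rho$ obeys

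$$\dot r(t)=-\int_0^t p(t-t')\,[r(t')+r(t)]\,dt',$$

so $r(t)=\lambda(t)r_0$ with $\lambda(0)=1$. Measure $\sigma_z$ at times $t$ and $t+\tau$. After a first outcome $\beta=\pm1$, the rule gives $r(t+\tau)=u\beta+vr_0$. Here $u$ and $v$ do not depend on the state, and $v=-\tau\int_0^tp(t-t')\lambda(t')\,dt'+o(\tau)$. The mean product of the two outcomes is therefore

$$u+v\,\lambda(t)\,r_0^2,$$

and $v\lambda(t)\neq0$ for small $t$ and sufficiently small $\tau$. A distant party sharing a singlet can prepare either $r_0=\pm1$ or $r_0=0$ by choosing a measurement basis. This correlation reveals the choice.

*Quantum trajectories.* Consistent statistics follow from a physical realization. We give one for Eq. (3), assuming that $\kappa=\int\nu(ds)$ and $m=1+\int s\,\nu(ds)$ are finite. It is modelled on the shelving picture of intermittent fluorescence [14].

A classical clock is either open or closed. While it is open, the system evolves under $\mathcal L$, and a detector monitors a bounded jump term $\mathcal J$ of $\mathcal L$. At rate $\nu(ds)$ the clock closes for a time $s$. No clicks occur during a closure, and the system emerges transformed by $\Phi_s$.

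The clock starts in its stationary distribution. With probability $1/m$ it is open and the state is $f(0)$. With probability $\nu(ds)\,dr/m$ it is a time $r$ into a closure of length $s$, entered in the state $f(r)$. Each clock path gives an ordinary monitored quantum evolution, so all statistics are linear and CP in $f$.

Let $\rho_c(t)$ be $m$ times the unnormalized state on the joint event of the observed record and an open clock. Closures deplete it at rate $\kappa$, and a closure begun at $t-s$ returns $\Phi_s\rho_c(t-s)$. Between clicks, therefore,

$$\dot\rho_c=(\mathcal L-\mathcal J)\rho_c+\int\nu(ds)\,[\Phi_s\rho_c(t-s)-\rho_c(t)].\tag{5}$$

A click excludes every closure in progress. It replaces $\rho_c(t)$ by $\mathcal J\rho_c(t)$ and *sets the stored past to zero*. The record has probability density $Z/m$, where

$$Z(t)=\mathrm{Tr}\,\rho_c(t)+\int\nu(ds)\int_0^s\mathrm{Tr}\,\rho_c(t-r)\,dr .$$

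Equation (5) gives $\dot Z=-\mathrm{Tr}\,\mathcal J\rho_c$, so the conditional click rate is $\mathrm{Tr}\,\mathcal J\rho_c/Z$.

Summing over records restores Eq. (3), whose solution $\rho$ is thus the state given an open clock. Summing over all clicks except those at $t_1<\dots<t_n$ gives a regression formula for the click current:

$$\mathbb E[I(t_n)\cdots I(t_1)]=\frac1m\mathrm{Tr}\big[\mathcal J\mathcal W(t_n-t_{n-1})\cdots\mathcal J\mathcal W(t_2-t_1)\,\mathcal J\rho(t_1)\big].\tag{6}$$

Here $\mathcal W$ solves Eq. (3) with $\mathcal W(0)=1$ and zero past.

*Application to $1/f$ noise.* Reference [8] identifies the kernel with a bath correlation function in the Born approximation. That requires a pointwise non-negative correlation function, which Bochner's theorem does not supply: a detuned Lorentzian line gives a damped cosine. We instead place the noise in the channels $\Phi_s$, drawing on pulse models of flicker noise [15] and exact averaging over renewal noise [16].

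Let the system evolve under $\mathcal L-i\xi(t)[V,\cdot\,]$, with $V$ bounded and Hermitian. The noise $\xi$ vanishes while the clock above is open. During a closure of length $s$ it follows a real waveform $\pm w_s\in L^2[0,s]$, with an independent fair sign.

Define the spectrum by $\mathbb E|\int g\xi\,dt|^2=\int|\tilde g|^2S\,d\omega/2\pi$ for smooth compactly supported $g$, where a tilde denotes the Fourier transform. The random signs cancel cross terms between closures, and closures begin at rate $\nu(ds)/m$. Plancherel's theorem then gives

$$S(\omega)=\frac1m\int\nu(ds)\,|\tilde w_s(\omega)|^2.\tag{7}$$

Prepare $\rho(0)$ independently of the noise. Let $\Phi_s(u,u')$ be the sign-averaged propagator between times $u'$ and $u$ of a closure, and write $x_+=\max(x,0)$. The balance argument used for Eq. (5) gives the state $\rho$ conditioned on an open clock, and the unconditional state $\bar\rho$:

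$$\dot\rho(t)=\mathcal L\rho(t)+\int\nu(ds)\,\big[\Phi_s(s,(s-t)_+)\,\rho((t-s)_+)-\rho(t)\big],\tag{8}$$

$$m\,\bar\rho(t)=\rho(t)+\int\nu(ds)\int_0^sdu\;\Phi_s(u,(u-t)_+)\,\rho((t-u)_+).\tag{9}$$

These equations are exact at any coupling strength, and they are CPNS by Theorem 3. Theorem 4 shows that Eq. (7) realizes every even, lower semicontinuous spectrum bounded below by $c(1+\omega^2)^{-n}$ for some $c>0$ and $n$. Integrability is not required.

For example, let $\nu$ have a positive density $\nu'$, and take constant waveforms $w_s=h_s$ with $h_s^2=mS_1/[\pi s^2\nu'(s)]$. Then

$$S(\omega)=\frac{4S_1}{\pi\omega^2}\int_0^\infty\frac{\sin^2(\omega s/2)}{s^2}\,ds=\frac{S_1}{|\omega|},$$

with no cutoff at either end. For a two-level system with $\mathcal L=0$ and $V=\sigma_z/2$, the map $\Phi_s(u,u')$ multiplies the coherence by $\cos[h_s(u-u')]$. Laplace transforming Eqs. (8) and (9) gives the normalized coherence $c$ of $\bar\rho$:

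$$m\,\hat c(z)=\frac{\big[1+\int\nu(ds)\int_0^se^{-zt}\cos(h_st)\,dt\big]^2}{z+\int\nu(ds)\,[1-e^{-zs}\cos(h_ss)]}+\int\nu(ds)\int_0^s(s-t)\,e^{-zt}\cos(h_st)\,dt .$$

This noise is non-Gaussian, and the answer depends on $\nu$ as well as on $S$. Equal spectra are known to allow very different quantum dynamics [17], and we make no claim about Gaussian or quantum $1/f$ baths.

*Conclusion.* Once the composition law is imposed on histories, the hypotheses of the GKSL theorem determine the equation of motion with memory. The result, Eq. (2), exhausts the regular time-homogeneous continuum limits of CPNS maps and strictly contains the corresponding class of Ref. [8].

Two questions remain. We have proved sufficiency for unbounded generators but not necessity, and our trajectories require a finite recall rate and a finite mean delay.

## References

1. E. Paladino, Y. M. Galperin, G. Falci, and B. L. Altshuler, Rev. Mod. Phys. **86**, 361 (2014).
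2. P. R. Saulson, Phys. Rev. D **42**, 2437 (1990).
3. V. Gorini, A. Kossakowski, and E. C. G. Sudarshan, J. Math. Phys. **17**, 821 (1976); G. Lindblad, Commun. Math. Phys. **48**, 119 (1976).
4. H.-P. Breuer, E.-M. Laine, J. Piilo, and B. Vacchini, Rev. Mod. Phys. **88**, 021002 (2016); D. Chruściński, Phys. Rep. **992**, 1 (2022).
5. A. A. Budini, Phys. Rev. A **69**, 042107 (2004).
6. H.-P. Breuer and B. Vacchini, arXiv:0902.2318; D. Chruściński and A. Kossakowski, arXiv:1701.06534; B. Vacchini, arXiv:1906.00693.
7. B. Peng and Y. Zhang, arXiv:2511.13038. For general scalar kernels, see B. Toaldo, Potential Anal. **42**, 115 (2015).
8. S. Kryhin and V. Sudhir, arXiv:2605.03197.
9. K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, 2000).
10. W. Feller, Ann. Math. **55**, 468 (1952); A. D. Wentzell, Theory Probab. Appl. **4**, 164 (1959).
11. J. F. C. Kingman, *Regenerative Phenomena* (Wiley, 1972).
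12. P. Becker-Kern, M. M. Meerschaert, and H.-P. Scheffler, Ann. Probab. **32**, 730 (2004); A. Jurlewicz, P. Kern, M. M. Meerschaert, and H.-P. Scheffler, Comput. Math. Appl. **64**, 3021 (2012).
13. A. S. Holevo, *Statistical Structure of Quantum Theory* (Springer, 2001); A. Barchielli, A. S. Holevo, and G. Lupieri, J. Theor. Probab. **6**, 231 (1993); H. Maassen, arXiv:2607.01158.
14. C. Cohen-Tannoudji and J. Dalibard, Europhys. Lett. **1**, 441 (1986).
15. D. Halford, Proc. IEEE **56**, 251 (1968).
16. A. Brissaud and U. Frisch, J. Math. Phys. **15**, 524 (1974); I. Goychuk and P. Hänggi, arXiv:cond-mat/0601219.
17. H. Wang, arXiv:2612.24026.
18. J. Diestel and J. J. Uhl, *Vector Measures* (AMS, 1977).
19. C. A. Fuchs and J. van de Graaf, IEEE Trans. Inf. Theory **45**, 1216 (1999).
20. R. P. Boas and M. Kac, Duke Math. J. **12**, 189 (1945).

---

# End Matter

## Solution of the master equation

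We first justify Eq. (1). Let $x,x'$ be states and let $0\le\phi\le1$ be continuous. Then $x'+\phi(x-x')$ is a state history. Hence $\mathrm{Tr}\,K(\phi x)=\int\phi\,dp$ for a probability measure $p$ independent of $x$. The trace class is a separable dual space, so it has the Radon–Nikodym property [18]. Applying this to a countable dense set of $x$ gives densities $\Phi_s$, which are channels almost everywhere. In particular, CPNS maps are contractions.

For $z>0$, define

$$E_zf(s)=\int_0^se^{-zr}f(s-r)\,dr,\qquad B_zf=bf(0)+\int N(ds)\,E_zf(s),$$

$$\psi(z)=bz+\int(1-e^{-zs})\,\nu(ds),\qquad \Psi(z)=bz-\mathcal G+\int(1-e^{-zs})\,N(ds),$$

where $E_zf(\infty)=f(\infty)/z$. Then $\Psi(z)=\psi(z)\Xi_z-\mathcal G$ for a channel $\Xi_z$, and $zB_z/\psi(z)$ is CPNS. Condition 2 says that $\psi(z)\to\infty$ as $z\to\infty$.

The Laplace transform of Eq. (2) with history $f$ is

$$\Psi(z)\hat\rho(z)=B_zf.\tag{10}$$

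A *solution* is a bounded continuous trajectory that satisfies Eq. (10) for all $z>0$.

**Lemma 1.** *Let a triple with $\psi>0$ satisfy conditions 1 and 3. Then $\psi(z)\Psi(z)^{-1}$ exists and is a channel. If $\mathcal G$ is bounded, then*

$$\|\Psi(z)/\psi(z)-1\|\le\eta+4\sqrt\eta,\qquad \eta=\|\mathcal G\|/\psi(z).$$

*Proof.* Put

$$\mathcal L(z)=\psi(z)-\Psi(z)=\mathcal G-\int(1-e^{-zs})(\Phi_s-1)\,\nu(ds).$$

Adding $\kappa(\Phi-1)$, with $\kappa\ge0$ and $\Phi$ a channel, to a generator of channels gives another such generator, by the Dyson series. So $\mathcal L_\epsilon+\int_{s>\epsilon}e^{-zs}(\Phi_s-1)\,\nu(ds)$ generates channels. It differs from $\mathcal L(z)$ by an operator of norm at most $2z\int_{s\le\epsilon}s\,\nu(ds)$, which tends to zero. Thus $\mathcal L(z)$ generates channels, and $\psi\Psi^{-1}=\int_0^\infty\psi e^{-\psi u}e^{u\mathcal L(z)}du$ is a channel.

Now let $\mathcal G$ be bounded and let $x$ be a pure state. Positivity of $e^{u\mathcal L(z)}$ gives $\mathrm{Tr}[(1-x)\mathcal L(z)x]\ge0$, and hence $\mathrm{Tr}[(1-x)\Xi_zx]\le\eta$. The Fuchs–van de Graaf inequality [19] gives $\|\Xi_zx-x\|\le2\sqrt\eta$. Decomposing a general operator into Hermitian parts yields $\|\Xi_z-1\|\le4\sqrt\eta$. ∎

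**Theorem 1.** *For every admissible triple, with $\mathcal G$ bounded or not, Eq. (2) has a unique solution for each history. The solutions form a dynamics that obeys (A) and is a pointwise limit of recursions as in (B). For a dense set of state histories, the solution is $C^1$ and satisfies Eq. (2) at every $t\ge0$. If $\mathcal G$ is bounded, the dynamics is regular and obeys (B) in full.*

*Proof.* Uniqueness follows from Eq. (10) and Lemma 1.

*Resolvent.* Define $Ag=-g'$ on those $g\in X$ for which $g'\in X$, $g(0)\in D(\mathcal G)$ and

$$bg'(0)+\mathcal Gg(0)+\int N(ds)\,[g(s)-g(0)]=0.\tag{11}$$

The solutions of $zg+g'=f$ are $g(s)=e^{-zs}g(0)+E_zf(s)$. For these, Eq. (11) reads $\Psi(z)g(0)=B_zf$. So $R_z=(z-A)^{-1}$ exists, and

$$zR_zf(s)=e^{-zs}\,[\psi\Psi^{-1}]\,[zB_z/\psi]f+zE_zf(s).$$

For each $s$ this is a convex combination of CPNS maps, with weights $e^{-zs}$ and $1-e^{-zs}$. Hence $zR_z$ is a CP contraction that preserves state histories.

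*Density.* Let $f$ be Lipschitz with $f(0)\in D(\mathcal G)$. Such $f$ are dense in $X$. We have

$$zB_zf-\Psi(z)f(0)=\mathcal Gf(0)+\int N(ds)\,zE_z[f-f(0)](s),$$

and $\|e^{-zs}f(0)+zE_zf(s)-f(s)\|\le\mathrm{Lip}(f)/z$. Therefore

$$\|zR_zf-f\|\le\frac{\|\mathcal Gf(0)\|+\int\nu(ds)\sup_{r\le s}\|f(r)-f(0)\|}{\psi(z)}+\frac{\mathrm{Lip}(f)}z.\tag{12}$$

The right side tends to zero by conditions 1 and 2. So $zR_z\to1$ strongly, and $D(A)$ is dense.

*Semigroup.* By the Hille–Yosida theorem [9], $A$ generates contractions $T_t=\lim_n(\frac ntR_{n/t})^n$. They are CP and preserve state histories, so $\mathcal K_tf=(T_tf)(0)$ is CPNS. Put $\rho^f(t)=\mathcal K_tf$. Its Laplace transform is $(R_zf)(0)$, which satisfies Eq. (10).

For $f\in D(A)$, the function $(T_tf)(s)$ is $C^1$ and is annihilated by $\partial_t+\partial_s$. Hence $(T_tf)(s)=\rho^f(t-s)$. This identity extends to all $f$ by density, and gives (A). For $f\in D(A)$, Eq. (11) applied to $T_tf$ is Eq. (2). The state histories $zR_zf$ supply the dense set.

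*Discretization.* Let $\Pi$ be linear interpolation between the nodes $k\Delta$. The CPNS map $\mathcal K_\Delta\Pi$ reads only the nodes, so it defines a recursion as in (B).

Take $\|f\|=1$ and $g=(zR_z)^2f$. Then $\|Ag\|\le2z$, $\|A^2g\|\le4z^2$ and $\|g-f\|\le2\|zR_zf-f\|$. For the history $g$, each step adds an error of at most $\|(\Pi-1)T_tg\|\le\Delta^2\|A^2g\|$, and earlier errors are not amplified. With $n=\lceil t/\Delta\rceil$, we obtain

$$\|\rho_n-\rho^f(t)\|\le4\|zR_zf-f\|+4z^2n\Delta^2+2z\Delta .$$

Let $\Delta\to0$ and then $z\to\infty$.

Similarly, $\|T_tf-f\|\le2\|zR_zf-f\|+2zt$. For constant $f$ and bounded $\mathcal G$, Eq. (12) gives $\|zR_zf-f\|\le\|\mathcal G\|/\psi(z)$. Both estimates are then uniform in $f$. ∎

## Necessity of the master equation

Let $M_j(ds)=p_j(ds)\Phi_{j,s}$ be measures of the form (1), supported on $s\ge\Delta_j>0$. Put $N_j=c_jM_j$ and $\nu_j=c_jp_j$, with $c_j$ fixed by $\int(1-e^{-s})\,\nu_j(ds)=1$. This normalization takes the place of a scaling ansatz. Define

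$$\mathcal G_j=\int\nu_j(ds)\,(\Phi_{j,s}-1),\qquad Q_jg=\int(1-e^{-s})\,N_j(ds)\,g(s).$$

Each $Q_j$ is CPNS. The triple $(0,\mathcal G_j,N_j)$ satisfies conditions 1 and 3, and we mark its associated quantities with the index $j$. Note that $\psi_j(1)=1$, and that $1\le\psi_j(z)\le z$ for $z\ge1$.

**Lemma 2.** *Suppose that $\mathcal G_j\to\mathcal G$ in norm. Then there is a triple $(b,\mathcal G,N)$ satisfying conditions 1 and 3, with $\psi(1)=1$, such that along a subsequence*

$$Q_jg\to bg(0)+\int(1-e^{-s})\,N(ds)\,g(s)\qquad\text{for all }g\in X.$$

*Proof.* Let $x$ be a pure state, $P$ a finite-rank projection with $Px=x$, and $0\le\phi\le1$ a continuous function. Since $(1-P)x=0$,

$$\mathrm{Tr}[(1-P)\,Q_j(\phi x)]\le\max_s\big[(1-e^{-s})\phi(s)\big]\;\mathrm{Tr}[(1-P)\,\mathcal G_jx].\tag{13}$$

The sequence $\mathcal G_jx$ converges, so the right side is small uniformly in $j$ when $P$ is large. The positive operators $Q_j(\phi x)$ are therefore precompact in trace norm. Products $\phi x$ span a dense subspace of the separable space $X$. A diagonal argument then gives a subsequence that converges on all of $X$.

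The limit is CPNS. Write its measure as $b\,\Theta\,\delta_0+(1-e^{-s})N(ds)$, with $\Theta$ a channel. This gives condition 1 and $\psi(1)=1$.

In Eq. (13), take $P=x$ and $\phi$ supported in $[0,\epsilon]$ with $\phi(0)=1$. The limit gives $b\,\mathrm{Tr}[(1-x)\Theta x]\le\epsilon\|\mathcal G\|$ for every $\epsilon$. So if $b>0$, then $\Theta$ fixes every pure state, and $\Theta=1$.

Finally, suppose $\nu(\{\epsilon\})=0$. The operators

$$\int_{s\le\epsilon}\nu_j(ds)(\Phi_{j,s}-1)=\mathcal G_j-\int_{s>\epsilon}\nu_j(ds)(\Phi_{j,s}-1)$$

generate channels, are uniformly bounded, and converge strongly to $\mathcal L_\epsilon$. Hence $\mathcal L_\epsilon$ generates channels. Any other $\epsilon$ is reached from a smaller one by adding a term $\kappa(\Phi-1)$. ∎

**Theorem 2.** *For a dynamics, the following are equivalent:*

*(a) it is regular and obeys (A);*

*(b) it is regular and obeys (B);*

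*(c) it solves Eq. (2) for an admissible triple with bounded $\mathcal G$.*

*The dynamics determines $b$, $\mathcal G$ and the action of $N$ on traceless operators, up to a common positive factor.*

*Proof.* Theorem 1 shows that (c) implies (a) and (b). Assume (a) or (b).

*Reduction to a recursion.* Under (a), choose any $\Delta_j\to0$ and let $M_j$ be the measure of $\mathcal K_{\Delta_j}$ shifted by $\Delta_j$. Under (b), let $M_j=\sum_kp_k^{(j)}\Phi_k^{(j)}\delta_{k\Delta_j}$. In both cases define $\rho_j$ from the history $f$ by

$$\rho_j(t)=\int M_j(ds)\,\rho_j(t-s),\qquad t>0.$$

Let $\omega_f$ be the modulus of continuity of $f$. Under (b), $\rho_j(t)$ is the lattice solution for a history shifted by less than $\Delta_j$. It therefore lies within $\omega_f(\Delta_j)$ of $\rho_{\lceil t/\Delta_j\rceil}$.

Under (a), for $0<t\le\Delta_j$,

$$\|\rho_j(t)-\rho^f(t)\|\le\omega_f(\Delta_j)+2\sup_{0\le u\le\Delta_j}\|\rho^f(u)-f(0)\|.$$

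For later times both trajectories obey the same contractive recursion, so the bound persists.

In either case $\rho_j(t)\to\rho^f(t)$, uniformly over constant histories. The Laplace transform of the recursion is

$$\Psi_j(z)\hat\rho_j(z)=B_{j,z}f.\tag{14}$$

*The $\mathcal G_j$ are bounded.* For a constant history $x$, write $\rho_j(t)=\Lambda_j(t)x$ and $\rho^f(t)=\Lambda(t)x$. Dominated convergence gives $\hat\Lambda_j(z)\to\hat\Lambda(z)$ in norm. Regularity gives $z\hat\Lambda(z)\to1$ in norm as $z\to\infty$. Equation (14) reads

$$(\psi_j\Xi_{j,z}-\mathcal G_j)\,z\hat\Lambda_j=\psi_j\Xi_{j,z}.\tag{15}$$

Fix $z\ge1$ such that $\|z\hat\Lambda_j-1\|\le\frac12$ for all large $j$. Then $\mathcal G_j=\psi_j\Xi_{j,z}[1-(z\hat\Lambda_j)^{-1}]$ has norm at most $z$.

*The $\psi_j$ grow.* Take states $x\ne x'$ and put $y=x-x'$. Let $\delta_j$ be the difference of the trajectories with histories $x'+e^{-s}y$ and $x'$, and let $\delta$ be its limit. For $z>1$ we have $E_ze^{-s}=(e^{-s}-e^{-zs})/(z-1)$. Equation (14) and Lemma 1 then give

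$$(z-1)\,\|\hat\delta_j(z)\|\le\big[1-1/\psi_j(z)\big]\,\|y\|.$$

Continuity of $\delta$ at $t=0$ implies $(z-1)\hat\delta(z)\to y$. Hence

$$\lim_{z\to\infty}\ \liminf_j\ \psi_j(z)=\infty.\tag{16}$$

*The $\mathcal G_j$ converge.* Pass to a subsequence along which $\psi_j(z)$ converges for every positive integer $z$. For each such $z$, the operators $Y_j=\psi_j(z\hat\Lambda_j-1)$ converge in norm. By Eq. (15), $\mathcal G_j=(\Psi_j/\psi_j)Y_j$. Lemma 1 gives $\|Y_j\|\le\|\mathcal G_j\|$ and

$$\|\mathcal G_j-Y_j\|\le\big(\eta_j+4\sqrt{\eta_j}\big)\,\|\mathcal G_j\|,\qquad \eta_j=\|\mathcal G_j\|/\psi_j(z).$$

By Eq. (16), the upper limit in $j$ of the right side tends to zero as $z\to\infty$. So $\mathcal G_j$ is a Cauchy sequence.

*Passage to the limit.* Apply Lemma 2. The functions $(1-e^{-zs})/(1-e^{-s})$ and $E_zf(s)/(1-e^{-s})$ are continuous on $[0,\infty]$, with values $z$ and $f(0)$ at $s=0$. Hence $\psi_j(z)\to\psi(z)$ and $B_{j,z}f\to B_zf$, and the uniformly bounded operators $\Psi_j(z)$ converge strongly to $\Psi(z)$. Equation (14) becomes Eq. (10), and Eq. (16) becomes condition 2. This proves (c).

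*Uniqueness.* Constant histories determine $\Psi(z)^{-1}\mathcal G=z\hat\Lambda(z)-1$. Moreover, for $w>0$ and $w\neq z$,

$$B_z(e^{-ws}y)=\frac{\Psi(z)-\Psi(w)}{z-w}\,y.$$

So the histories $x'+e^{-ws}(x-x')$ determine $\Psi(z)^{-1}\Psi(w)y$ for every traceless $y$.

By Lemma 1, $\psi(z)\Psi(z)^{-1}\to1$ as $z\to\infty$. Fix the common factor by requiring $\|\Psi(1)y_0\|=1$ for one traceless $y_0\ne0$. Then $\psi(z)\,\|\Psi(z)^{-1}\Psi(1)y_0\|\to1$, so the dynamics determines $\psi$ asymptotically. Multiplying by $\psi(z)$ and letting $z\to\infty$ recovers $\mathcal G$ and every $\Psi(w)y$. Uniqueness of Laplace transforms then gives $b$ and $N(ds)y$. ∎

For states, $\rho(t-s)-\rho(t)$ is traceless. The data fixed by Theorem 2 are therefore all that enter Eq. (2).

## Time-dependent coefficients

Coefficients are now measurable functions of $t\in[0,T]$.

**Theorem 3.**

*(a) Let $\mathcal L_t$, bounded or not, generate a strongly continuous propagator of channels $\mathcal U(t,u)$. Let $\kappa_t=\int\nu_t(ds)$ be integrable in $t$. Then Eq. (3) has a unique continuous solution in the Duhamel sense, and $f\mapsto\rho(t)$ is CPNS.*

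*(b) In finite dimension, let the triples $(1,\mathcal G_t,N_t)$ be admissible, with $\sup_t\|\mathcal G_t\|<\infty$ and $\mu(\epsilon):=\sup_t\int\min(s,\epsilon)\,\nu_t(ds)\to0$ as $\epsilon\to0$. For every Lipschitz history, a unique Lipschitz trajectory satisfies Eq. (2) almost everywhere. The map $f\mapsto\rho(t)$ extends to a CPNS map.*

*(c) In finite dimension, fix $t$. Consider trajectories with $\rho(t-\cdot)\in X$ that are left-differentiable at $t$, and whose values at $t$ span all operators. Suppose that there are steps $\Delta_j\to0$ and CPNS maps $K_j$ such that each trajectory obeys $\rho(t)=K_j[\rho(t-\Delta_j-\cdot)]+o(\Delta_j)$. Then they all satisfy Eq. (2) at time $t$, for one triple with $\psi(1)=1$ that obeys conditions 1 and 3. If the mean of $\min(1,s)$ under $K_j$ is $O(\Delta_j)$, then $b>0$.*

*Proof.* (a) With $k(t,u)=\int_u^t\kappa_{u'}\,du'$, the Duhamel equation is

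$$\rho(t)=e^{-k(t,0)}\,\mathcal U(t,0)f(0)+\int_0^tdu\;e^{-k(t,u)}\,\mathcal U(t,u)\int N_u(ds)\,\rho(u-s).$$

For fixed $f$, the right side is a contraction in the supremum norm on $[0,T]$, with ratio $1-e^{-k(T,0)}<1$. It is also an average of channels with total weight one. Iterating from $\rho\equiv f(0)$ gives CPNS maps at every stage, and hence in the limit.

(b) Write $\rho(t)=f(0)+\int_0^tv$. Equation (2) becomes an affine fixed-point equation for $v\in L^\infty$. In the norm $\operatorname{ess\,sup}_t e^{-zt}\|v(t)\|$, its linear part has norm at most $\sup_t\|\mathcal G_t\|/z+\mu(1/z)$. This is less than one for large $z$, which gives existence and uniqueness.

Now restrict $N_t$ to $s>\epsilon$ and keep $\mathcal G_t$. By condition 3 the truncated equation is of type (a), so its solution is CPNS. The same contraction bound holds for it. At the true fixed point, the two fixed-point maps differ by at most $\mathrm{Lip}(\rho)\,\mu(\epsilon)$. The truncated solutions therefore converge to the true one.

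(c) Shift the measure of $K_j$ by $\Delta_j$ and normalize it as before Lemma 2. Since $c_j\le(1-e^{-\Delta_j})^{-1}$, the hypothesis gives

$$\mathcal G_j\rho(t)+Q_jg\to0,\qquad g(s)=\frac{\rho(t-s)-\rho(t)}{1-e^{-s}},\qquad g(0)=-\dot\rho(t).$$

Here $g\in X$, so $\mathcal G_j\rho(t)$ is bounded. The values $\rho(t)$ span all operators, so $\mathcal G_j$ has a convergent subsequence. Lemma 2 now gives Eq. (2).

Under the last hypothesis, $c_j\Delta_j$ is bounded below and $p_j([0,\epsilon])\to1$ for each $\epsilon>0$. The weight of $Q_j$ on $[0,\epsilon]$ is at least $c_j(1-e^{-\Delta_j})\,p_j([0,\epsilon])$. Its lower limit has a positive lower bound independent of $\epsilon$, so $b>0$. ∎

## Realizable noise spectra

**Theorem 4.** *Let $S:\mathbb R\to(0,\infty]$ be even and lower semicontinuous. Suppose that $S\ge cq$, where $q=(1+\omega^2)^{-n}$, $c>0$ and $n\ge1$. Then $S$ has the form (7), with $\kappa$ and $m$ finite.*

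*Proof.* For $k\ge1$, put

$$G_k(\omega)=(1-2^{-k})\min\Big\{k+c,\ \inf_{\omega'}\big[(S/q)(\omega')+k|\omega-\omega'|\big]\Big\}.$$

These functions are even, bounded and Lipschitz. They increase pointwise to $S/q$, with $G_1\ge c/2$ and $G_{k+1}-G_k\ge2^{-k-1}c$.

Let $\chi\ge0$ be an even Schwartz function of unit integral whose Fourier transform has compact support. Put $\chi_L(\omega)=L\chi(L\omega)$. For some constant $C_k$,

$$|(G_kq)(\omega-y)-(G_kq)(\omega)|\le C_k\,q(\omega)\,|y|\,(1+y^2)^n.$$

So for $L_k$ large enough, $P_k=\chi_{L_k}*(G_kq)$ lies within $2^{-k-3}cq$ of $G_kq$. Set $P_0=0$. The differences $P_k-P_{k-1}$ are then positive, even and integrable. Their Fourier transforms have compact support, and they sum to $S$.

By the Boas–Kac theorem [20], a non-negative integrable function with compactly supported Fourier transform equals $|\tilde v|^2$ for some compactly supported $v\in L^2$. If the function is even, it is also the sum of the corresponding expressions for $\mathrm{Re}\,v$ and $\mathrm{Im}\,v$.

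Hence $S=\sum_k|\tilde v_k|^2$ with real $v_k$. After translation, we may take $v_k$ to be supported in $[0,s_k]$ with $s_1<s_2<\cdots$. Choose rates $\nu_k>0$ with $\sum_k\nu_k(1+s_k)<\infty$. Then $\nu=\sum_k\nu_k\delta_{s_k}$ and $w_{s_k}=(m/\nu_k)^{1/2}v_k$ satisfy Eq. (7). ∎
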